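\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\renewcommand\L{\Lambda}
\renewcommand\l{\lambda}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\g{\gamma}
\newcommand\D{\mathcal D}
\newcommand\LL{\mathcal L}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bt{\mathbf t}
\newcommand\bu{\mathbf u}
\newcommand\mm{\mathfrak m}
\newcommand\ev{\operatorname{ev}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Euler{\operatorname{Euler}}
\newcommand\p{\partial}

\title{A Short Proof of the Mirror Theorem\\ for Toric Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of J.~Brown's theorem \cite{Brown}, which
expresses the genus-0 Gromov--Witten theory of a toric fibration through
that of its base. No positivity is assumed, and the equivariant version
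is included. Shift operators determine the shape of the first term at
which the theorem could fail, and sending the equivariant parameters to
infinity shows that this term is zero. Neither the recursion for
residues nor the Quantum Riemann--Roch theorem is used.
\end{abstract}

\section{Formulations}

{\bf 1.1. The Lagrangian cone.} Let $M$ be a compact K\"ahler manifold
with a holomorphic Hamiltonian action of a torus $T$, possibly trivial.
The space $H=H_T^*(M,\Q)$ is a free module over $H^*(BT,\Q)=\Q[\l]$,
and the Poincar\'e pairing $(\cdot,\cdot)$ on it is perfect.

By a {\em series} we mean a formal series in the Novikov monomials $Q^D$,
where $D$ runs through the semigroup $MC(M)$ of effective curve classes,
and in finitely many auxiliary variables.\footnote{Variables attached to
odd cohomology classes anticommute. This plays no role below.}
Its {\em coefficients} are the coefficients of these monomials; they
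will be functions of one more variable $z$. The {\em order} of a monomial
is the symplectic area of $D$ plus the degree in the auxiliary variables.
Only finitely many monomials have order below a given bound.

Let $\bt(z)$ be a series with coefficients in $H[z]$ and without a term
of order $0$. Put
\begin{equation}\label{F}
F(z)=z+\bt(-z)+\sum_{n,D}\frac{Q^D}{n!}\,(\ev_0)_*
\left[\frac{\prod_{i=1}^n(\ev_i^*\bt)(\psi_i)}{z-\psi_0}\right].
\end{equation}
The push-forward is the virtual one from the moduli space $M_{0,n+1,D}$
of genus-0 stable maps, with markings numbered $0,\dots,n$ and
cotangent line classes $\psi_i$. By stability, each summand has
$D\neq 0$ or $n\geq 2$. Expanded at $z=\infty$, the coefficients of $F$
lie in $H((1/z))$. The series $F(-z)$ are the points of Givental's
{\em overruled Lagrangian cone} $\LL_M$. For $\bt=\tau$, a cohomology
class whose coordinates are auxiliary variables, $F$ is the
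{\em J-function}.

We use two standard properties of the cone
\cite{Coates-Givental, Givental_symplectic}.

(a) Its tangent spaces are stable under multiplication by $z$, and are
isotropic for the form $\oint (f(-z),g(z))\,dz$.

(b) (Divisor equation.) For $\rho\in H^2_T(M)$ and a formal variable
$\epsilon$, the substitution $Q^D\mapsto e^{\epsilon\rho(D)}Q^D$
followed by multiplication by $e^{\epsilon\rho/z}$ takes series of the
form (\ref{F}) to series of the same form.

Let $\nabla_\rho$ be the operator which multiplies the terms of
degree $D$ by $\rho+z\rho(D)$. For $a\in H$, let $F_a$ be the derivative
of (\ref{F}) with respect to $\bt$ in the direction $a$. It is equal to
$a$ plus terms of positive order. Differentiating (b) at $\epsilon=0$, we
see that $z^{-1}\nabla_\rho F$, like $F_a$, gives a tangent vector to
the cone. By (a), the pairing of these vectors contains no negative
powers of $z$. Thus
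\begin{equation}\label{div}
(\nabla_\rho F(z),F_a(-z))\ \ \text{has coefficients in}\ \ z\,\Q[\l,z].
\end{equation}

{\bf 1.2. Toric fibrations.} We keep the setting of \cite{Brown}.
Let $X=\C^N//_{\omega}T^K$ be a compact toric manifold, where
$T^K\subset T^N$ acts on $\C^N$ with the $K\times N$ weight matrix
${\mathbf m}=(m_{ij})$, and $\Lie^*T^K=\R^K$ is identified with
$H^2(X,\R)$. Let $L_1,\dots,L_N$ be line bundles over a compact K\"ahler
manifold $B$. Reducing every fiber of $\oplus L_j$ by $T^K$ gives a
fibration $E\to B$ with fiber $X$, on which $T:=T^N$ acts fiberwise.
The subtorus $T^K$ acts on $E$ trivially. From now on $H=H_T^*(E,\Q)$.

Write the equivariant 1st Chern class of $L_j^*$ as $\L_j+\l_j$ with
$\L_j\in H^2(B)$, and those of the $K$ tautological line bundles over
$E$ as $-P_1,\dots,-P_K$. The classes $P_i$ generate $H$ as an algebra
over $H^*(B)[\l]$. A class $\D\in H_2(E)$ is specified by its projection
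$D\in H_2(B)$ and the degrees $d_i=P_i(\D)$, and its Novikov monomial is
written $Q^Dq^d$. The $j$-th coordinate divisor in $E$ has the class
\[ U_j=\sum_i P_im_{ij}-\L_j-\l_j,\qquad\text{so that}\qquad
U_j(\D)=\sum_i d_im_{ij}-\L_j(D).\]

{\bf 1.3. Main result.} For an integer $n$ put
\[ \g_n(U)=\prod_{m=1}^{n}\frac{1}{U+mz}\ \ \text{if}\ n\geq 0,\qquad
\g_n(U)=\prod_{m=n+1}^{0}(U+mz)\ \ \text{if}\ n<0.\]

{\tt Theorem} (Brown \cite{Brown}). {\em Let
$J=\sum_D J_D(z,\tau)Q^D$ be the J-function of $B$, and let
\[ I_E(z)=e^{Pt/z}\sum_{D\in MC(B)}\ \sum_{d\in\Z^K}
Q^Dq^de^{dt}\,J_D(z,\tau)\prod_{j=1}^N\g_{U_j(\D)}(U_j),\]
where $Pt=\sum P_it_i$ and $dt=\sum d_it_i$. Then $I_E(-z)$ is a point
of the $T$-equivariant cone $\LL_E$. At $\l=0$ it is a point of the
non-equivariant one.}

The theorem contains Elezi's conjecture on projective bundles
\cite{Elezi} and, for $B=pt$, the toric mirror theorems of Givental
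\cite{Givental_toric} and Iritani \cite{Iritani_gen}.

The second assertion follows from the first, since the $1/z$-expansions
of $I_E$ and of (\ref{F}) are polynomial in $\l$. By (b) with
$\rho=P_i$, it is enough to prove the first assertion for
$I:=I_E|_{t=0}$.

{\bf 1.4. Remarks.} The proof in \cite{Brown} characterizes $\LL_E$ by
a recursion for residues together with a condition at $z=0$. The latter
is checked by means of oscillating integrals, the action of
pseudo-differential operators on the cone, and the Quantum
Riemann--Roch theorem \cite{Coates-Givental}. Iritani and Koto
\cite{Iritani-Koto} treat projective bundles, split or not, by embedding
them into trivial ones and applying Quantum Riemann--Roch. Koto
\cite{Koto} reaches all toric fibers by combining their method with the
recursion. Oh \cite{Oh} treats flag bundles using the recursion and new
spaces of quasimaps. None of these tools is needed here. Our
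Gromov--Witten inputs are (a), (b) and the virtual localization formula
\cite{Graber-Pandharipande}, which we use in the same generality
as \cite{Brown} does.

The closest earlier work is Iritani's proof \cite{Iritani_shift} of the
case $B=pt$. From it we take the idea of applying shift operators
\cite{Seidel, OP, BMO, MO} to the hypergeometric series. Proposition~2
below is the fibered form of the differential equation in
\cite[Theorem~1.2]{Iritani_shift}, and Proposition~3 is a variant of
\cite[Theorem~3.14]{Iritani_shift}. (Gonz\'alez \cite{Gonzalez} relates
these operators to the quantum Kirwan map.) Proposition~1 is a standard
localization identity, found in \cite[2.5]{Brown} as part of a result
credited there to Givental. We prove all three propositions. Comparing
two series at their lowest discrepancy is familiar from the uniqueness
lemmas of \cite{Givental_toric, CFK, Oh}, and the degrees of curves in
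fixed sections serve as initial data in \cite{Oh} too.

The new part is Section 4. It shows that the shift equations, used only
modulo Novikov variables, leave no room for a discrepancy. In
particular we do not have to construct the mirror map as a solution of
differential equations, which is the main technical step in
\cite{Iritani_shift}.

\section{Localization}

{\bf 2.1. Fixed sections.} Label a fixed point of $X$ by the set $\a$ of
indices of its $K$ non-zero coordinates. The corresponding columns of
${\mathbf m}$ form a basis of $\Z^K$. The fixed locus in $E$ is a union
of sections $\a:B\to E$. A class $f\in H$ is determined by its
restrictions $f^\a:=\a^*f\in H^*(B)[\l]$, and
\[ (f,g)=\sum_\a\int_B\frac{f^\a g^\a}{e^\a},\qquad
e^\a=\prod_{j\notin\a}U_j^\a .\]
Here $U_j^\a$, $j\notin\a$, are the Chern classes of the line bundles
into which the normal bundle $N^\a$ of the section splits.
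For $j\in\a$ we have $U_j^\a=0$. These equations express $P^\a$ linearly
through $\L_j+\l_j$, $j\in\a$. Hence
\begin{equation}\label{U}
U_j^\a=-\l_j+(\text{terms free of all $\l_i$ with $i\notin\a$})
\qquad\text{for $j\notin\a$.}
\end{equation}

For $j\notin\a$, the points whose coordinates vanish outside
$\a\cup\{j\}$ form a $\C P^1$-bundle over $B$. It contains $\a$ and one
other fixed section $\b$, and $j\in\b$. If $f\in H$ and $f^\b=0$, then the
integral of $f$ over the fibers of this bundle is $f^\a/U_j^\a$.
Therefore
\begin{equation}\label{edge}
f^\b=0\quad\Longrightarrow\quad f^\a\in U_j^\a\cdot H^*(B)[\l].
\end{equation}

{\bf 2.2. Degrees.} Define the fiber class $d_{\a,j}\in\Z^K$ by
$U_i(d_{\a,j})=\delta_{ij}$ for all $i\in\a$. It is non-zero exactly
when $j\in\a$.

{\em The class $d_{\a,j}$ is effective.} Indeed, $\omega(d_{\a,j})$ is
the $j$-th coordinate of the vertex $\a$ of the momentum polyhedron
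${\mathbf m}^{-1}(\omega)\cap\R_+^N$. Suppose this coordinate decreases
along an edge from $\a$ to $\b$. Then $d_{\a,j}-d_{\b,j}$ has positive
area and is annihilated by the $K-1$ classes $U_i$, $i\in\a\cap\b$. So it
is a positive integer multiple of the (primitive) class of the curve
corresponding to the edge. A chain of such edges leads to the facet
where the $j$-th coordinate vanishes, and there $d_{\b,j}=0$.

Since $\g_n(0)=0$ for $n<0$, we see that
\begin{equation}\label{support}
\text{every degree $\D$ occurring in $I^\a$ has $U_j(\D)\geq0$ for all
$j\in\a$.}
\end{equation}
Every class satisfies $\D=\a_*D+\sum_{j\in\a}U_j(\D)\,d_{\a,j}$, as both
sides have the same projection to $B$ and the same values of $U_j$,
$j\in\a$. So the degrees occurring in $I$ are effective, and $I$ is a
series in the sense of 1.1. Its term of order $0$ is $z$.

Call a monomial {\em $\a$-horizontal} if its degree has $U_j(\D)=0$
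for all $j\in\a$. This means that $\D=\a_*D$, i.e.\ that its Novikov part
is $Q^Dq^{P^\a(D)}$.

{\bf 2.3. Poles.} By a {\em weight} we mean a rational linear form
$\chi(\l)$ vanishing on $\Lie T^K$. The forms $\l_j$, $j\in\a$, are
independent on $\Lie T^K$, so every non-zero weight involves some $\l_j$
with $j\notin\a$.

Let $F$ be a series (\ref{F}) for $M=E$. On each fixed component of a
moduli space, $\psi_0$ is a weight plus a nilpotent class. The same is
true of $U_j^\a$. Consequently any coefficient $f$ of $F$ or of $I$ is
the expansion of a rational function, an element of
\[ H\otimes_{\Q[\l]}\Q(\l,z)=\bigoplus_\a H^*(B)\otimes\Q(\l,z),\]
whose poles in $z$ are weights. For a suitable product $R$ of factors
$z-\chi$, the function $Rf$ is polynomial in $z$. Since its expansion
lies in $H((1/z))$, we have in fact $Rf\in H[z]$.

Let $N^\a_{0,n+1,D}$ be the virtual bundle over $B_{0,n+1,D}$ with the
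fibers $H^0\ominus H^1$ of the pull-back of $N^\a$ to the curve.

{\tt Proposition 1.} {\em Expand the coefficients of $F^\a$ at $z=0$,
and write the regular part as $z+\bu(-z)$. Then the polar part is}
\begin{equation}\label{vertex}
\sum_{n,D}\frac{Q^Dq^{P^\a(D)}}{n!}\ e^\a\,(\ev_0)_*\left[
\frac{\prod_{i=1}^n(\ev_i^*\bu)(\psi_i)}
{(z-\psi_0)\,\Euler_T(N^\a_{0,n+1,D})}\right],
\end{equation}
{\em where the push-forward is from $B_{0,n+1,D}$ to $B$.}

{\em Proof.} Apply localization to (\ref{F}). The fixed maps
contributing to $F^\a$ send the marking $0$ to $\a(B)$, and they are of
two kinds. In the first kind, this marking lies on a component covering
the closure of a one-dimensional orbit of the complexified torus. Then
$\psi_0$ has non-zero weight, so the total contribution $A(z)$ of such
maps is regular at $z=0$.

In the second kind, the marking lies on a maximal connected subcurve
mapped into $\a(B)$. With its markings and attaching nodes, this subcurve
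is a point of some $B_{0,n+1,D}$. Its deformations normal to $\a(B)$
give the Euler class in (\ref{vertex}), and $\a^*\a_*$ gives the factor
$e^\a$. Its $i$-th special point is either a marking, which contributes
$\bt^\a(\psi_i)$, or a node where a map of the first kind is attached.
Smoothing this node gives the denominator $-\psi_i-\psi'$, where $\psi'$
is the cotangent class of the attached map. Hence the sum over all
attached maps is $A(-\psi_i)$. So the second kind contributes
(\ref{vertex}) with $\bu(z)=\bt^\a(z)+A(-z)$. This contribution is purely
polar, because $\psi_0$ is nilpotent on $B_{0,n+1,D}$.
\hfill$\square$

\section{Shifts}

{\bf 3.1. The operators.} Fix $j\in\{1,\dots,N\}$. Write
$\nabla_j:=\nabla_{U_j}$, and let $\sigma_j$ be the substitution
$\l_j\mapsto\l_j+z$ in $H^*(B)\otimes\Q(\l,z)$. By the definition of
$d_{\a,j}$ we have $\sigma_jP^\a=P^\a+z\,d_{\a,j}$, and so
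\[ \sigma_jU_i^\a=U_i^\a+k_iz,\qquad\text{where}\quad
k_i:=U_i(d_{\a,j})-\delta_{ij}.\]
Note that $k_i=0$ for $i\in\a$. The {\em shift operator} $S_j$ acts on
series with rational coefficients by
\[ (S_jf)^\a:=q^{d_{\a,j}}\prod_{i\notin\a}\g_{k_i}(U_i^\a)\ \sigma_jf^\a.\]
If $j\notin\a$, then $d_{\a,j}=0$, $k_j=-1$, and the other $k_i$ vanish.
Thus
\begin{equation}\label{classical}
\begin{array}{ll}
(S_jf)^\a=U_j^\a\,\sigma_jf^\a & \text{if $j\notin\a$,}\\[2pt]
f^\a\mapsto (S_jf)^\a\ \text{strictly raises orders} & \text{if $j\in\a$.}
\end{array}
\end{equation}

{\tt Proposition 2.} $S_jI=\nabla_jI$.

{\em Proof.} We have $\g_k(U)\g_n(U+kz)=\g_{n+k}(U)$ and
$\g_{n-1}(U)=(U+nz)\g_n(U)$. Let $\D'=\D+d_{\a,j}$. Since $J_D$ does not
depend on $\l$, the operator $S_j$ turns the degree-$\D$ term of $I^\a$
into the degree-$\D'$ term
\[ J_D\prod_{i=1}^N\g_{U_i(\D')-\delta_{ij}}(U_i^\a)=
\bigl(U_j^\a+zU_j(\D')\bigr)\,J_D\prod_{i=1}^N\g_{U_i(\D')}(U_i^\a).\]
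This is the degree-$\D'$ term of $(\nabla_jI)^\a$. \hfill$\square$

{\bf 3.2. Polynomiality.} The operator $S_j$ shares the property
(\ref{div}) with $\nabla_j$.

{\tt Proposition 3.} {\em For every series $F$ of the form
{\em (\ref{F})} and every $a\in H$, the coefficients of
$(S_jF(z),F_a(-z))$ lie in $z\,\Q[\l,z]$.}

{\em Proof.} Let a circle with equivariant parameter $z$ rotate
$\C P^1$, with tangent weights $z$ at $0$ and $-z$ at $\infty$. Denote
by $[0]$ and $[\infty]$ the equivariant classes of these points.
Let $\hat E$ be the toric fibration over $B\times\C P^1$ built from
$L_1,\dots,L_N$ after tensoring $L_j$ with the ideal sheaf of $0$.
In Chern classes, this replaces $\l_j$ with $\l_j+[0]$. The fibers of
$\hat E$ over $\infty$ and $0$ are copies of $E$. The circle acts
trivially on the first. On the second it acts through $T$, so that
$\l_j$ becomes $\l_j+z$.

To lift a class $f\in H$ to a class $\hat f$ on $\hat E$, write it as a
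polynomial in $P$ and $\l$ over $H^*(B)$, and substitute the
tautological classes $\hat P$ of $\hat E$ for $P$, and $\l_j+[0]$ for
$\l_j$. The restrictions of $\hat f$ to $\a(B)$ over $\infty$ and over $0$
are $f^\a$ and $\sigma_jf^\a$. Consider
\[ W=\sum_{n,D,d}\frac{Q^Dq^d}{n!}\int_{[\hat E_{0,n+1,(D,d,1)}]}
\ev_0^*\bigl([\infty]\,\hat a\bigr)\prod_{i=1}^n(\ev_i^*\hat\bt)(\psi_i),\]
where the curves have class $D$ in $B$, degrees $d$ with respect to
$\hat P$, and degree $1$ over $\C P^1$. The moduli spaces are compact, so
the coefficients of $W$ lie in $\Q[\l,z]$.

Compute $W$ by localization with respect to $T\times S^1$. A fixed map
consists of a section $\a(b)\times\C P^1$, $b\in B$, and of what is
attached to it over $0$ and $\infty$. For a given $\a$ we obtain the
integral over $B$ of a product of three factors.

{\em The section.} On $\a(B)\times\C P^1$ we have
$\hat P=P^\a+d_{\a,j}[0]$, and the normal line bundles have the classes
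$U_i^\a+k_i[0]$, $i\notin\a$. For such a line bundle, $H^0\ominus H^1$
along $\C P^1$ has the Chern roots $U_i^\a+mz$, with $0\leq m\leq k_i$ in
$H^0$ and $k_i<m<0$ in $H^1$. Its Euler class is
$U_i^\a/\g_{k_i}(U_i^\a)$. So the section contributes
$q^{d_{\a,j}}\prod_{i\notin\a}\g_{k_i}(U_i^\a)/e^\a$.

{\em Over $0$.} If nothing is attached, the factor is $1$. A single
marking has $\psi=-z$ and moves with weight $z$, giving
$\sigma_j\bt^\a(-z)/z$. A stable map to the fiber contributes as it does
to $\a^*(\ev_0)_*$, with the denominator $z(z-\psi)$ from moving and
smoothing the node. These are the three summands of (\ref{F}), and they
add up to $\sigma_jF^\a(z)/z$.

{\em Over $\infty$.} The count is the same with $-z$ in place of $z$ and
without the shift. The marking numbered $0$ must lie on this side, and
the restriction $-z$ of $[\infty]$ cancels the denominator $-z$. The sum is
$F_a^\a(-z)$.

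Multiplying the factors and summing over $\a$, we get
$W=z^{-1}(S_jF(z),F_a(-z))$. \hfill$\square$

\section{Comparison}

{\bf 4.1. The first discrepancy.} Define $\bt$ by requiring that
$z+\bt(-z)$ be the polynomial part of the expansion of $I$ at $z=\infty$,
and let $F$ be the corresponding series (\ref{F}). We must prove
that $F=I$.

Suppose not. Choose a monomial $\mm$ of least order occurring in $F-I$.
Let $f\neq0$ be its coefficient, $\D$ its degree, and $n_j=U_j(\D)$.
By construction, $f\in z^{-1}H[[1/z]]$. Fix $\a$ with $f^\a\neq0$.

By Proposition 2, the series $G_j:=(\nabla_j-S_j)F$ is equal to
$(\nabla_j-S_j)(F-I)$. So it has no terms of order less than that of
$\mm$. If $g_j$ is its coefficient at $\mm$, then the coefficient of
$(G_j(z),F_a(-z))$ at $\mm$ is $(g_j,a)$. By (\ref{div}) and
Proposition~3, this lies in $z\,\Q[\l,z]$ for every $a\in H$. The
pairing is perfect, and therefore
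\begin{equation}\label{g}
g_j\in zH[z].
\end{equation}
On the other hand, (\ref{classical}) gives, for every fixed section $\b$,
\begin{equation}\label{key}
(g_j-n_jzf)^\b=\left\{\begin{array}{ll}
0&\text{if $j\in\b$,}\\[2pt]
U_j^\b\,(f^\b-\sigma_jf^\b)&\text{if $j\notin\b$.}
\end{array}\right.
\end{equation}
We draw three conclusions from (\ref{g}) and (\ref{key}).

{\bf 4.2. The degree.} {\em The monomial $\mm$ is $\a$-horizontal.}

For $j\in\a$, the function $n_jf^\a=g_j^\a/z$ is polynomial in $z$ and
vanishes at $z=\infty$. Hence $n_j=0$.

(For $B=pt$ this already proves the theorem: it forces $\D=0$, and in
degree $0$ both $F$ and $I$ equal $ze^{\tau/z}$.)

{\bf 4.3. The denominator.} {\em The function $f^\a$ is a polynomial in
$1/z$ with coefficients in $H^*(B)[\l]$.}

Let $R\in\Q[\l,z]$ be the least common denominator of the coordinates of
$f^\a$ in a basis of $H^*(B)$. By 2.3, it is a product of factors
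$z-\chi$, where the $\chi$ are weights. Take $j\notin\a$, and put
$h=R\,(g_j-n_jzf)\in H((1/z))$. Then $h^\a$ lies in $H^*(B)[\l,z]$, while
$h^\b=0$ whenever $j\in\b$. Applying (\ref{edge}) to each power of $z$, we
find that $h^\a$ is divisible by $U_j^\a$. By (\ref{key}), this says that
$R\,(f^\a-\sigma_jf^\a)$ is polynomial, and so $R\,\sigma_jf^\a$ is
polynomial too.

But the least denominator of $\sigma_jf^\a$ is $\sigma_jR$. Thus
$\sigma_jR$ divides $R$. Since $\sigma_j$ is a unipotent linear change of
variables, $\sigma_jR=R$, and hence $R$ does not depend on $\l_j$. This
holds for all $j\notin\a$. By 2.3, all the weights $\chi$ in $R$ are
zero, and $R$ is a power of $z$.

{\bf 4.4. The leading coefficient.} Let $c\,z^{-k}$ be the most singular
term of $f^\a$ at $z=0$, so that $k\geq1$ and $0\neq c\in H^*(B)[\l]$.
{\em Then}
\begin{equation}\label{c}
c=c_0\prod_{j\notin\a}(U_j^\a)^{-n_j},
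\end{equation}
{\em where $c_0\neq0$ does not depend on $\l_j$, $j\notin\a$.}

Indeed, $g_j$ has no term $z^{1-k}$ by (\ref{g}), and
$\sigma_j=1+z\,\p/\p\l_j+\cdots$. So the terms $z^{1-k}$ in (\ref{key})
give $n_jc=U_j^\a\,\p c/\p\l_j$ for $j\notin\a$. By (\ref{U}), we may use
the $U_j^\a$, $j\notin\a$, as polynomial variables in place of these
$\l_j$. The equations become $U_j^\a\,\p c/\p U_j^\a=-n_jc$, which
is (\ref{c}).

{\bf 4.5. Completing the proof.} By 4.3, $f^\a$ is the coefficient at
$\mm$ in the difference of the polar parts of $F^\a$ and $I^\a$ at $z=0$.
The first of these polar parts is (\ref{vertex}).

Each summand of (\ref{vertex}) has $D\neq0$ or $n\geq2$. Its coefficient
at $\mm$ therefore involves only those terms of $\bu$ whose order is less
than that of $\mm$, and in such orders $F=I$. So we may compute this
coefficient taking for $z+\bu(-z)$ the regular part of $I^\a$. By
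(\ref{support}) and 4.2, only $\a$-horizontal terms of $I^\a$ can then
contribute. They form the series
\[ I^\a_{\rm hor}=\sum_DQ^Dq^{P^\a(D)}\,J_D(z,\tau)
\prod_{j\notin\a}\g_{U_j^\a(D)}(U_j^\a).\]
Thus $f^\a$ is the coefficient at $\mm$ in $\Phi-\Psi$, where $\Phi$ is
(\ref{vertex}) evaluated on the regular part of $I^\a_{\rm hor}$, and
$\Psi$ is the polar part of $I^\a_{\rm hor}$.

Now set $\l_j=-s$ for all $j\notin\a$, and let $s\to\infty$. The
estimates below apply separately to each monomial and each power of $z$
in the expansion at $z=0$. Put
\[ \nu(D)=\sum_{j\notin\a}U_j^\a(D),\qquad
\tilde Q^D=s^{-\nu(D)}Q^Dq^{P^\a(D)}.\]
By (\ref{U}), $U_j^\a=s+O(1)$, and so $\g_n(U_j^\a)=s^{-n}(1+O(1/s))$.
By Riemann--Roch on a genus-0 curve, the rank of $N^\a_{0,n+1,D}$ is
$\operatorname{rk}N^\a+\nu(D)$. Therefore
\[ I^\a_{\rm hor}=\sum_D\tilde Q^DJ_D\,\bigl(1+O(1/s)\bigr),\qquad
\frac{Q^Dq^{P^\a(D)}\,\ev_0^*e^\a}{\Euler_T(N^\a_{0,n+1,D})}
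=\tilde Q^D\bigl(1+O(1/s)\bigr).\]

Regard $\Phi$ and $\Psi$ as series in $\tilde Q$ and $\tau$. By the first
estimate, $\Psi$ tends to the polar part of $J$, and $\bu$ tends to
$\tau$. Each coefficient of $\Phi$ is a finite sum, since the classes
$\psi_i$ are nilpotent. By the second estimate, $\Phi$ thus tends to
\[ \sum_{n,D}\frac{\tilde Q^D}{n!}\,(\ev_0)_*
\left[\frac{\prod_{i=1}^n\ev_i^*\tau}{z-\psi_0}\right].\]
By the definition of the J-function of $B$, this is again the polar part
of $J$. So $\Phi-\Psi$ tends to $0$.

For the monomial $\mm$, of degree $\D=\a_*D$, this means that
$s^{\nu(D)}f^\a\to0$. But $\nu(D)=\sum_{j\notin\a}n_j$, and (\ref{c})
gives $s^{\nu(D)}c\to c_0\neq0$. The contradiction shows that $F=I$, and
the theorem is proved. \hfill$\square$

\end{document}
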